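\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}

\title{{\large\textbf{ON THE RESISTANCE OF EMBEDDED CUBIC GRAPHS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.} Let $\Gamma$ be a bridgeless cubic graph embedded in a closed surface of Euler genus $g$. If $g=0$, then $\Gamma$ is $3$-edge colorable. Gr\"unbaum conjectured in 1969 that the same holds for the duals of simple triangulations of orientable surfaces. Kochol's counterexamples leave open how badly this can fail on a fixed surface. We prove that $\Gamma$ always becomes $3$-edge colorable after the deletion of $O(g)$ edges, which is best possible up to the constant. In particular, the edges of a loopless triangulation can be $3$-colored so that all but $O(g)$ faces see three colors. Moreover, every bridgeless graph of Euler genus $g$ has a nowhere-zero $4$-flow after the addition of $O(g)$ edges.}\\

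\noindent\textbf{Key words:} embedded graph, cubic graph, snark, resistance, flow, Kempe chain\\
\noindent\textbf{MSC 2020:} 05C10, 05C15, 05C21

\section{Introduction}

Let $\Gamma=(V,E)$ be a cubic graph and let $A=\Z_2\times\Z_2$, the dihedral group $D_4$ written additively. Given $f:E\to A\setminus\{0\}$, call a vertex \textit{bad} if the values on its three edges do not sum to zero, or equivalently are not distinct. Let $\rho(\Gamma)$ be the least possible number of bad vertices. Thus $\rho(\Gamma)=0$ if and only if $\Gamma$ is $3$-edge colorable. In Tait's formulation, the Four Color Theorem \cite{AH} reads as follows.

\begin{theorem}\label{thm:4ct}
If $\Gamma$ is a bridgeless planar cubic graph, then $\rho(\Gamma)=0$.
\end{theorem}

\noindent The \textit{resistance} of $\Gamma$ is the least number of edges whose deletion leaves a $3$-edge colorable graph \cite{St}. It is a standard measure of uncolorability, and it is clearly at most $2\rho(\Gamma)$.

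Gr\"unbaum \cite{Gr} conjectured that Theorem \ref{thm:4ct} extends to the duals of simple triangulations of orientable surfaces. Kochol \cite{Ko} disproved this in genus at least five, and counterexamples are now known in every genus at least three \cite{G3}. Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe described the uncolorable cubic graphs in the projective plane and in the torus, with a separate computer-assisted proof for each surface \cite{proj,torus}. Weak forms of the conjecture that involve resistance were studied in \cite{MSV}.

This leaves the question whether the following statement holds for every surface $S$:
\begin{equation}\label{eq:main}
\textit{the bridgeless cubic graphs that embed in $S$ have bounded resistance.}
\end{equation}
It is the edge-coloring counterpart of a question of Albertson \cite{Al} on vertex colorings. For general surfaces, the best earlier bound that we know is $O(\sqrt{g|V|})$, which comes from planarizing the graph. We prove statement (\ref{eq:main}), with the optimal dependence on the genus.

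\begin{theorem}\label{thm:main}
There is a constant $C$ such that $\rho(\Gamma)\le Cg$ for every bridgeless cubic graph $\Gamma$ of Euler genus $g$.
\end{theorem}

Our method resembles an idea of Litjens and Schrijver \cite[Section 4]{Li}. They repair a dihedral flow that has a local fault by multiplying it by a reflection along a cycle, provided that the cycle is contractible. We make a similar repair for $D_4$, along the boundaries of Kempe chains, and at many faults at once. Instead of assuming contractibility, we show that non-contractible cycles can obstruct the repair at only $O(g)$ of the faults.

The faults are placed at reducible configurations, supplied by a recent theorem of Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup \cite{lin}. The device of switching Kempe chains at random, so as to improve many configurations simultaneously, is also taken from their work. Applying it recursively would leave new faults at every stage. We avoid this by adding the configurations in a fixed order and cutting open those that cannot be colored, so that all faults can be counted in one graph.

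Section \ref{sec:def} contains definitions and the results that we cite. Two of these results, like the Four Color Theorem, are computer-assisted; no further computation is needed. Section \ref{sec:neg} shows that Theorem \ref{thm:main} is sharp, and Section \ref{sec:pos} proves it. Open questions are collected in Section \ref{sec:fr}.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Embeddings, colorings and flows}

Graphs may have parallel edges. Throughout, $S$ is a closed connected surface, orientable or not, of Euler genus $g=\dim H_1(S;\Z_2)$. The Euler genus of a graph is the least Euler genus of a surface in which it embeds. It is additive over components, and for a connected graph it is attained by a cellular embedding; see \cite{MT}. If $g\ge1$, a contractible cycle bounds a unique disk, and it \textit{encloses} the vertices in the interior of that disk. A \textit{corner} is the angle between two consecutive edges at a vertex. An isolated vertex has one corner.

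A \textit{triangulation} is a cellularly embedded graph $T$ whose faces all have length $3$. We write $\rho(T)$ for the value of $\rho$ on its dual, and we speak of bad faces of $T$.

A \textit{coloring} is a proper vertex coloring $c$ with the elements of $A$. For $s\in A\setminus\{0\}$, an \textit{$s$-chain} is a component of the spanning subgraph formed by the edges $uv$ with $c(u)+c(v)=s$. To \textit{switch} an $s$-chain is to add $s$ to all of its colors, which gives another coloring. The map $uv\mapsto c(u)+c(v)$ is a nowhere-zero $A$-flow on the dual graph. A switch adds $s$ to this flow along the cycles that bound the chain.

\subsection{Cited results}

We follow the definitions of \cite{lin}. A \textit{configuration} is a connected plane graph $Z$ with triangular inner faces and a prescribed degree for each vertex. Its \textit{free completion} is the triangulated disk whose interior vertices induce $Z$ and have these degrees. The boundary cycle $R$ of this disk is the \textit{ring}. If a triangulation contains $Z$ as an induced configuration, then the faces meeting $Z$ form a copy of the free completion, except that vertices and edges of the ring may be identified.

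A coloring of $R$ is \textit{$0$-extendible} if it extends to the free completion. It is \textit{$t$-extendible} if the following holds: whenever it is extended to a coloring of a plane graph having $R$ as a facial cycle, there is an $s$ such that switching some $s$-chains (possibly none) makes it $(t-1)$-extendible. The configuration is \textit{D-reducible} if every coloring of $R$ is $t$-extendible for some $t$. By Heawood's refutation of Kempe's argument, a single vertex is D-reducible only if its degree is at most $4$.

A cycle in a plane graph is \textit{obstructing} if it has length at most $4$ and a vertex on each side, or length $5$ and at least two vertices on each side.

\begin{theorem}[\cite{lin}]\label{thm:lin}
There are $\delta>0$ and a finite set $\mathcal D$ of D-reducible configurations with the following property. For $n$ sufficiently large, every simple triangulation of the sphere on $n$ vertices contains at least $\delta n$ obstructing cycles, or at least $\delta n$ pairwise disjoint induced configurations from $\mathcal D$.
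\end{theorem}

\begin{theorem}[\cite{apex}]\label{thm:apex}
A $2$-connected cubic graph that becomes planar after the deletion of one vertex is $3$-edge colorable.
\end{theorem}

\noindent The last result combines the planarization theorem (\cite{Ep}, see \cite[Theorem 45]{fans}) with the separator theorem of Lipton and Tarjan \cite{LT}.

\begin{theorem}\label{thm:sep}
Let $k\ge1$. Every graph on $n$ vertices embedded in $S$ has a set of $O(\sqrt{gn}+n/\sqrt k)$ vertices whose deletion leaves components with at most $k$ vertices each.
\end{theorem}

\section{Negative results}\label{sec:neg}

The linear dependence on $g$ in Theorem \ref{thm:main} cannot be improved.

\begin{proposition}
For every $g$ there is a connected bridgeless cubic graph $\Gamma$ of Euler genus at most $g$ with $\rho(\Gamma)\ge g$ and resistance at least $g$.
\end{proposition}
\begin{proof}
Choose $g$ edges of a $2$-connected planar cubic graph. Insert in each a copy of the Petersen graph minus an edge, attached at its two vertices of degree $2$. Each insertion needs one crosscap. No copy is $3$-edge colorable: its two vertices of degree $2$ would miss the same color, which would give a $3$-edge coloring of the Petersen graph.
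\end{proof}

The next example explains why Theorem \ref{thm:apex} enters the proof.

\begin{examp}
Let $\Gamma$ be a connected bridgeless cubic graph with an edge $e$ such that $\Gamma-e$ is planar. A cyclic chain of $m$ copies of $\Gamma-e$ embeds in the torus, with each copy in its own cylinder. If $\Gamma$ were not $3$-edge colorable, this chain would have resistance at least $m$. So statement (\ref{eq:main}) for the torus implies a special case of Theorem \ref{thm:apex}.
\end{examp}

\section{Positive results}\label{sec:pos}

Most of the work concerns triangulations, for which Theorem \ref{thm:apex} is not needed. We return to general cubic graphs in Section \ref{sub:snarks}.

\subsection{Switching at many places}

The following lemma is the only place where the topology of Kempe chains in $S$ is used.

\begin{lemma}\label{lem:top}
Let $U$ be a colored graph in $S$, and let $Y_1,\dots,Y_N$ be disjoint trees drawn in $S\setminus U$. Suppose that each tree has some \textit{legs}, that is, arcs joining it to vertices of $U$. The interiors of the legs are assumed to avoid $U$, the trees and each other. Fix $s\ne0$. Then at most $2g$ of the trees have four legs that, in their cyclic order around the tree, end alternately in two different $s$-chains.
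\end{lemma}
\begin{proof}
We may assume that every $Y_i$ has four such legs, ending in chains $P_i\ne Q_i$. Let $\alpha_i$ be a closed curve formed by the two legs to $P_i$, a path in $P_i$ and a path in $Y_i$. Define $\beta_i$ likewise for $Q_i$. These two curves meet only in $Y_i$, and their intersection number modulo $2$ is $1$.

Divide the $s$-chains at random into two classes. For some division, $P_i$ and $Q_i$ lie in different classes for at least $N/2$ indices $i$. For these indices, choose the names so that $P_i$ is in the first class. Then $\alpha_i$ and $\beta_j$ are disjoint for $i\ne j$. Hence the curves $\alpha_i$ are linearly independent in $H_1(S;\Z_2)$, and $N/2\le g$.
\end{proof}

We need a version of D-reducibility for graphs that are not triangulations. Let $H$ be a simple graph in $S$, and let $K$ be a non-empty set of vertices inducing a connected subgraph. A \textit{port} of $K$ is a corner of $H-K$ that contains an edge to $K$. Two ports are \textit{adjacent} if they lie at the two ends of an edge of $H-K$ and border the same side of it. A \textit{frame} consists of a spanning tree of $H[K]$ and a set of legs, which are edges from $K$ to $H-K$, with at least one leg entering each port.

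Fix a frame, and let $c$ be a map from the ports to $A$. It is \textit{proper} if adjacent ports receive different colors. An \textit{$s$-partition} is a partition of the ports such that the colors in each part lie in one coset of $\{0,s\}$. It is \textit{planar} if no four legs, in cyclic order, alternate between two parts. Switching a part means adding $s$ to its colors. We define the \textit{level} of $c$ inductively.
\begin{itemize}
\item The level is $0$ if $H[K]$ has a coloring in which, for every edge from a vertex $v\in K$ into a port $p$, the color of $v$ differs from $c(p)$.
\item The level is at most $t+1$ if, for every choice of three planar $s$-partitions (one for each $s\neq0$), switching some parts (possibly none) of one of them gives a map of level at most $t$.
\end{itemize}
We call $K$ \textit{$b$-reducible in $H$} if it has at most $b$ vertices, at most $b$ ports, and a frame for which every proper map has finite level. As there are at most $4^b$ maps, every finite level is then at most $4^b$.

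\begin{proposition}\label{prop:greedy}
For every $b$ there is a constant $C_b$ with the following property. Let $T$ be a simple triangulation of $S$, let $K_0,\dots,K_m$ be a partition of $V(T)$, and put $H_i=T[K_0\cup\dots\cup K_i]$. If $K_i$ is $b$-reducible in $H_i$ for all $i\ge1$, then $\rho(T)\le6|K_0|+C_bg$.
\end{proposition}
\begin{proof}
Let $E_i$ be the set of edges of $H_i$ that meet $K_i$. To \textit{open} $K_i$ means to modify the drawing as follows.
\begin{itemize}
\item Replace each $v\in K_i$ by one copy for each corner of $H_i$ at $v$, drawn inside that corner. The edges of $E_j$, $j>i$, that leave $v$ through this corner are attached to the copy.
\item Replace each edge of $E_i$ by two edges running along its two sides. At an end in $K_i$, each new edge is attached to the copy on its side. At an end outside $K_i$, it is attached where the old edge was.
\end{itemize}
We treat $i=0,\dots,m$ in turn. The set $K_0$ is always opened. For $i\ge1$, consider the current subgraph on the vertices that come from $K_0,\dots,K_i$, and open $K_i$ if and only if this subgraph has no coloring. After an opening, the new copies have degree at most $2$ in that subgraph. So by induction the subgraph is colorable at the end of each step. In particular, the final graph $U$ is colorable.

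Let $O$ be the set of indices $i\ge1$ for which $K_i$ was opened. For $h<i$, a corner of $H_{i-1}$ at a vertex of $K_h$ lies in a single corner of $H_h$. Hence each port of $K_i$ belongs to a well-defined vertex of $U$. Adjacent ports belong to adjacent vertices, because both sides of every replaced edge were kept. Every coloring of $U$ therefore gives a proper map on the ports of $K_i$.

Let $N_t$ be the maximum, over all colorings of $U$, of the number of $i\in O$ for which this map has level at most $t$. Then $N_{4^b}=|O|$. Also $N_0=0$. Indeed, if the map for $K_i$ had level $0$, we could keep the colors of the vertices coming from $K_0,\dots,K_{i-1}$ and extend them to the unopened set $K_i$. Then $K_i$ would not have been opened.

Let $t\ge1$, and take a coloring attaining $N_t$. Opening $K_i$ vacates the place where its frame was drawn, and later openings do not enter that place. So Lemma \ref{lem:top} applies to the frames with $i\in O$. For all but $6g$ of these indices, the three partitions of the ports by chains of $U$ are planar. Hence there is an $s$ such that at least $(N_t-6g)/3$ indices reach level at most $t-1$ when suitable $s$-chains are switched.

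Switch each $s$-chain of $U$ independently with probability $1/2$. Each of these indices prescribes the choice for at most $b$ chains, so it succeeds with probability at least $2^{-b}$. Taking expectations gives
\[
N_t\le 3\cdot2^bN_{t-1}+6g.
\]
It follows that $|O|$ is at most $g$ times a constant depending only on $b$.

Finally, fix a coloring of $U$. Give each edge of $T$ that was not replaced the sum of the colors of its ends in $U$, and give the other edges any non-zero value. A face of $T$ without replaced edges is still a triangle of $U$, so it is not bad. Since $|E_0|\le3|K_0|+3g$ and $|E_i|\le2b^2$ for $i\ge1$, at most $6|K_0|+6g+4b^2|O|$ faces are bad.
\end{proof}

\subsection{Existence of reducible sets}

For $w\ge5$, call a loopless triangulation of $S$ \textit{$w$-reduced} if $g\ge1$ and
\begin{enumerate}
\item[(i)] every cycle of length at most $w$ is contractible;
\item[(ii)] a cycle of length at most $4$ encloses no vertex, and a cycle of length $5$ encloses at most one.
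\end{enumerate}
Such a triangulation is simple and has minimum degree at least $5$. In this section $H$ is an induced subgraph of a $w$-reduced triangulation. We look for reducible sets in disks whose interior is large compared with their boundary, a point of view taken from \cite{PT}.

An \textit{$H$-disk} is a closed disk $\Delta\subseteq S$ whose boundary meets $H$ only in vertices. Let $n(\Delta)$ and $\ell(\Delta)$ be the numbers of vertices of $H$ in its interior and on its boundary. For a connected set $K$, let $J(K)$ be the graph formed by $K$ and the edges of $H$ that meet $K$. If all cycles of $J(K)$ are contractible, then $J(K)$ lies in a disk. No neighbor of $K$ is a cut vertex of $J(K)$. By closely following the outer boundary of $J(K)$, we thus obtain an $H$-disk $\Delta(K)$ whose boundary vertices are neighbors of $K$. Its interior vertices are those of $K$ and those enclosed by cycles of $J(K)$.

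\begin{lemma}\label{lem:small}
Let $b\ge4$. If there is an $H$-disk $\Delta$ with $\ell(\Delta)\le4$ and $1\le n(\Delta)\le b$, then $H$ has a $b$-reducible set.
\end{lemma}
\begin{proof}
Among the components of the subgraph on the interior vertices of $\Delta$, choose an innermost one $K$, so that the cycles of $J(K)$ enclose only vertices of $K$. Then each neighbor of $K$ carries exactly one port. Take one leg for each port, and let $c$ be any map on the ports.

Suppose that there are at most three ports, or that two cyclically consecutive ports have the same color. In $J(K)$, identify consecutive ports of equal color along the boundary of $\Delta$. This leaves at most three boundary vertices, with distinct colors. Join them to one another along the boundary. The Four Color Theorem now shows that $c$ has level $0$.

Otherwise there are four ports, with colors $c_1,\dots,c_4$, and consecutive colors differ. Up to a permutation of the colors, $c$ is determined by the truth values of $c_1=c_3$ and $c_2=c_4$. We may assume that the level of $c$ is not $0$. Add the $4$-cycle through the ports to $J(K)$, and either join or identify two opposite ports outside $\Delta$. The Four Color Theorem shows that either truth value can be prescribed in a map of level $0$. So changing exactly one of the two truth values of $c$ gives level $0$.

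Choose $s$ such that $c_1,c_3$ lie in one coset of $\{0,s\}$ and $c_2,c_4$ lie in the other. A planar $s$-partition has a part consisting of a single port. Switching that part changes exactly one truth value. Hence $c$ has level at most $1$.
\end{proof}

\begin{lemma}\label{lem:disk}
There is an integer $a$ with the following property. Let $P$ be a simple triangulated disk with boundary cycle of length $\ell$, in which every other cycle satisfies (ii). If $P$ has more than $a\ell$ interior vertices, then it contains an induced configuration from $\mathcal D$ on interior vertices.
\end{lemma}
\begin{proof}
Surround $P$ by two successive cycles of length $\ell$, each joined to the previous cycle as in an antiprism. Join one further vertex to all vertices of the outer cycle. The result is a simple triangulation of the sphere. We show that it has $O(\ell)$ obstructing cycles.

Apart from the boundary of $P$, each obstructing cycle uses a new edge. In the graph of new edges, all vertices but one have degree at most $6$. The exceptional vertex is at distance $3$ from $P$. So there are $O(\ell)$ cycles of length at most $5$ that use only new edges.

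Any remaining obstructing cycle consists of a path of $j\ge2$ new edges and a path of at most $5-j$ edges of $P$. There are $O(\ell)$ choices for the first path. If $j\ge3$, there are boundedly many choices for the second, since by (ii) two vertices of $P$ have at most three common neighbors. If $j=2$, the ends of the path are adjacent in $P$. By (ii), an edge of $P$ lies in boundedly many cycles of length at most $4$, so again there are boundedly many choices.

Among pairwise disjoint configurations, at most $3\ell+1$ contain a new vertex or a boundary vertex. For $a$ large, the lemma now follows from Theorem \ref{thm:lin}.
\end{proof}

Fix $b\ge16a$ such that every configuration in $\mathcal D$ has at most $b$ vertices and ring length at most $b$.

\begin{lemma}\label{lem:find}
Let $\Delta$ be an $H$-disk with $n(\Delta)\ge1$. If $\ell(\Delta)\le4$ or $n(\Delta)>4a\ell(\Delta)$, then $H$ has a $b$-reducible set.
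\end{lemma}
\begin{proof}
Suppose first that a component of $H$ lies in the interior of $\Delta$. If it is a single vertex, we are done. Otherwise we replace $H$ by this component, and $\Delta$ by a disk that contains it and has one boundary vertex. So we may assume that every component of $H\cap\Delta$ meets the boundary. We may also assume that no disk as in Lemma \ref{lem:small} exists. In particular, $n(\Delta)>4a\ell(\Delta)$.

\medskip\noindent\textit{Step 1: finding a configuration.}
Place three new vertices on each boundary arc between consecutive vertices of $H$. This turns the boundary of $\Delta$ into a cycle $B$ of length $4\ell(\Delta)$. In every non-triangular face of $(H\cap\Delta)\cup B$ inside $\Delta$, place a \textit{center} joined to all corners of the face. The result is a loopless triangulated disk $P$. Call its vertices from $H$ \textit{real}.

Centers are pairwise non-adjacent, and each has degree at least $5$. For faces along $B$ this is clear. For other faces it holds because $H$ is induced and, by (ii), every $4$-cycle of $H$ has a chord inside it. Likewise, the inside of a $5$-cycle of $H$ consists of three triangles, five triangles or a single face. Such a cycle therefore encloses at most one vertex of $P$.

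Call a cycle of $P$ \textit{large} if the number of vertices it encloses exceeds $a$ times its length. Call it \textit{thin} if it has length at most $5$, has at most four real vertices, and encloses a real vertex. A thin cycle encloses more than $b$ vertices. Otherwise, for a component $K$ of the enclosed real vertices, $\Delta(K)$ would be a disk as in Lemma \ref{lem:small}. Hence thin cycles are large. So is $B$.

Choose a large cycle whose disk $P'$ is inclusion-minimal. No other cycle in $P'$ is thin. A $2$-cycle of $P$ passes through a center, and the third vertex of an inner triangle along it is real. So every $2$-cycle is thin. Rerouting it around this triangle gives a large $3$-cycle with a smaller disk. Thus $P'$ is simple.

Consider a cycle of length at most $5$ in $P'$ that is neither the boundary nor a $5$-cycle of $H$. It encloses only centers, and each of these has at least five neighbors on the cycle. So the cycle satisfies (ii). By Lemma \ref{lem:disk}, there is an induced configuration $Z\in\mathcal D$ on interior vertices of $P'$.

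\medskip\noindent\textit{Step 2: the ports.}
Since $Z$ is connected and is not a single vertex of degree at least $5$, it contains a real vertex. Let $K$ be a component of the subgraph on the real vertices of $Z$. In the free completion of $Z$, call a ring vertex \textit{active} if it has a neighbor in $K$. We disregard ring vertices that are not real; these are never called active.

We claim that the edges from an active vertex $x$ to $K$ lie in one port, and that consecutive active vertices $x,y$ have adjacent ports. If not, then within the free completion some edge of $H-K$, say at $x$, lies between two edges to $K$, or between an edge to $K$ and $xy$. Its other end is a real vertex of $Z$ outside $K$. It is enclosed by a cycle through $K$ that meets the ring only in $x$, or only in $xy$. Its component $K'$ among the real vertices of $Z$ therefore has at most two neighbors in $H$. Then $\Delta(K')$ is a disk as in Lemma \ref{lem:small}, a contradiction.

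Choose a frame with one leg for each active vertex. The cyclic order of the legs is that of the ring. A proper map $c$ on the ports gives a proper partial coloring of the ring, which extends greedily to a coloring $\phi$ of the whole ring.

\medskip\noindent\textit{Step 3: the levels.}
We prove by induction on $t$ that if a $t$-extendible ring coloring $\phi$ agrees with $c$ on the active vertices, then $c$ has level at most $t$. As $Z$ is D-reducible, this proves the lemma. The case $t=0$ is clear.

Let $t\ge1$, and let three planar $s$-partitions be given. Draw the ring in the plane. For each $s$, join the active vertices of each part by a tree outside the ring. By planarity of the partition, the trees for one $s$ can be drawn disjointly. Put the three systems of trees in general position.

To each tree belongs the coset that contains the colors of its part. Cosets for different values of $s$ have exactly one element in common. Place a vertex of that color at each crossing of two trees. After subdividing edges, we can color every tree properly with the two colors of its coset.

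We now have a colored plane graph that extends $\phi$ and has the ring as a facial cycle. Each part of the $s$-partition lies in a single $s$-chain of this graph. For some $s$, switching some $s$-chains makes $\phi$ $(t-1)$-extendible. On the ports this amounts to switching some parts of the $s$-partition, and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:exist}
There are constants $w$ and $C_0$ such that every induced subgraph $H$ of a $w$-reduced triangulation with $|V(H)|>C_0g$ has a $b$-reducible set.
\end{proposition}
\begin{proof}
Let $n=|V(H)|$ and $\varepsilon=1/(20a)$. By Theorem \ref{thm:sep}, for suitable constants $k\geq 3$ and $C_0$ there is a set $X$ with $|X|+g\le\varepsilon n$ such that every component $K$ of $H-X$ has at most $k$ vertices. Put $w=2k$. The cycles of $J(K)$ have length at most $2k$, so $\Delta(K)$ is defined. Let $d(K)$ be the number of neighbors of $K$. By Lemma \ref{lem:find}, we may assume that $d(K)\ge5$ for every $K$.

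Contract the components, and delete the edges within $X$ and all duplicate edges. This gives a simple bipartite graph in $S$ with $e=\sum_Kd(K)$ edges and at most $|X|+e/5$ vertices. Euler's formula yields $e\le2(|X|+e/5+g)$, and so $e\le4\varepsilon n$. Since $\sum_K|K|\ge(1-\varepsilon)n>4ae$, some component satisfies $|K|>4a\,d(K)$. Apply Lemma \ref{lem:find} to $\Delta(K)$.
\end{proof}

\subsection{Short cycles}

Next we remove the cycles that violate (ii). The replacements go back to Birkhoff \cite{Bi}. We need them not to increase the number of bad faces at all. For this we move bad vertices of the dual along two-colored paths, a standard technique for resistance (see \cite{St}).

\begin{lemma}\label{lem:short}
Let $T$ be a loopless triangulation of $S$, with $g\ge1$, in which all cycles of length at most $5$ are contractible. If (ii) fails, then $S$ has a loopless triangulation $T'$ with fewer vertices and $\rho(T)\le\rho(T')$.
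\end{lemma}
\begin{proof}
Let $D$ be a shortest cycle violating (ii), and let $r$ be its length. Non-consecutive vertices of $D$ are not adjacent. Indeed, a chord would give two shorter cycles that enclose no vertex. The chord could then not lie inside $D$, and if it lay outside, the three disks would form a sphere.

Let $Q$ be the part of the dual graph inside $D$, together with the edges $e_i$, $i\in\Z_r$, that cross $D$. A \textit{pattern} assigns non-zero values to these edges. Let $I(Q)$ be the set of patterns that extend to $Q$ without bad vertices. These have sum zero, and $I(Q)$ is invariant under permutations of the three non-zero values $x,y,z$. Apply the Four Color Theorem to the disk of $D$ together with one outer vertex joined to all of $D$. This shows that $I(Q)$ is not empty, and that for $r=5$ it contains a cyclic shift of $xxxyz$.

\medskip\noindent\textit{Step 1: the replacement.}
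We find a plane piece $Q'$, a forest or (for $r=5$) a pentagon, with $I(Q')\subseteq I(Q)$. For $r=2$ take an edge, and for $r=3$ take a vertex.

Let $r=4$. A pattern in $I(Q)$ uses at most two values, say $x$ and $y$. Up to a permutation, it is determined by whether $e_0,e_1$ agree and whether $e_1,e_2$ agree. In an extension to $Q$, the $xy$-path starting at $e_0$ ends at $e_1$ or $e_3$, by planarity. Swapping its values changes exactly one of the two answers. So for some $i$, the set $I(Q)$ contains all zero-sum patterns in which $e_i,e_{i+1}$ agree, or all in which they differ. Accordingly, let $Q'$ be two disjoint edges or a tree with two vertices.

Let $r=5$. A zero-sum pattern uses one value three times. Encode it by the pair $ij$ of the other two positions. Given $ij\in I(Q)$, swap the repeated value and the value of $e_i$ along the path starting at $e_i$. By planarity we obtain
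\begin{equation}\label{eq:five}
kj\in I(Q)\text{ for one of the two neighbors $k$ of $i$ in the cyclic order on }\Z_5\setminus\{j\}.
\end{equation}
If $I(Q)$ contains all five pairs of consecutive positions, let $Q'$ be the pentagon. Otherwise, as it contains at least one, we may assume that $01\in I(Q)$ and $12\notin I(Q)$. Then $14\in I(Q)$ by (\ref{eq:five}). If $04\in I(Q)$, let $Q'$ join $e_2$ to $e_3$ and have one vertex incident with $e_4,e_0,e_1$. If not, then (\ref{eq:five}) gives first $02\in I(Q)$ and then $24\in I(Q)$. In that case let $Q'$ be the path on three vertices with $e_4,e_0$ at one end, $e_1,e_2$ at the other end, and $e_3$ in the middle. Its patterns are $01,02,14,24$.

Replace $Q$ by $Q'$, and let $T'$ be the dual of the resulting cubic graph. It has fewer vertices than $T$. It is loopless, because the only vertices that get identified are non-adjacent vertices of $D$.

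\medskip\noindent\textit{Step 2: moving the bad vertices.}
Take an assignment on the dual of $T'$ with $\rho(T')$ bad vertices. It suffices to obtain a pattern in $I(Q')$ with at most $\rho(T')$ bad vertices outside $Q'$.

Suppose that $Q'$ is a forest containing a bad vertex $v$. If the values at $v$ are $x,x,x$, swap $x$ and $y$ along an alternating path from $v$ up to the first bad vertex it reaches, possibly $v$ itself. This creates no new bad vertex. So we may assume that exactly two edges at $v$ have equal values. Give one of them the missing value. Then $v$ is no longer bad. If the other end of this edge was bad already, stop. Otherwise it now has exactly two equal edges, and we repeat the operation on the one that was not just used. This walk never turns back, so it stops or leaves the forest. Repeating this clears $Q'$ of bad vertices without increasing their total number.

Now let $Q'$ be a pentagon with $k\ge1$ bad vertices. The set $I(Q')$ consists of the cyclic shifts of $xxxyz$, up to permutation. Changing one entry of the pattern creates at most one bad vertex outside $Q'$. Every pattern has three consecutive entries that are not of the form $xyx$, and so it is within two changes of $I(Q')$. This settles $k\ge2$.

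If $k=1$, the pattern has non-zero sum. Up to symmetry it is one of
\[
xxxxy,\quad xxxyy,\quad xxyyz,\quad xyyxz,\quad xyxyz,\quad xxxxx,\quad xxyxy.
\]
The first five are within one change of $I(Q')$. For the last two, follow a two-colored path outwards from an edge $e_i$ of value $x$, until it reaches a bad vertex or another $e_j$. Swapping along it changes one or two entries and creates no bad vertex outside $Q'$. With the values $x,y$, this turns $xxxxx$ into the first, second or last pattern. With the values $x,z$, it turns $xxyxy$ into the third, fourth or fifth.
\end{proof}

\begin{theorem}\label{thm:tri}
There is a constant $C_1$ such that the edges of every loopless triangulation of a surface of Euler genus $g$ can be colored with three colors so that all but at most $2C_1g$ faces see three colors.
\end{theorem}
\begin{proof}
For $g=0$ this is Theorem \ref{thm:4ct}. Put $C_1=\max\{w,\,6C_0+C_b\}$. For $g\ge1$ we prove $\rho(T)\le C_1(2g-1)$, by induction on $g$ and then on $|V(T)|$.

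Suppose that $T$ has a non-contractible cycle of length at most $w$. Cut along it, and cap each boundary cycle with a new vertex joined to all of its vertices. We obtain one loopless triangulation of smaller Euler genus, or two whose Euler genera are positive and add up to $g$. By induction they have at most $C_1(2g-2)$ bad faces in total. Giving each edge of the cycle the value of one of its two copies creates at most $w$ more.

So we may assume (i), and by Lemma \ref{lem:short} also (ii). Then $T$ is $w$-reduced. By Proposition \ref{prop:exist}, we can delete $b$-reducible sets one after another until at most $C_0g$ vertices remain. Call the remaining set $K_0$, and number the deleted sets in reverse order. Proposition \ref{prop:greedy} gives $\rho(T)\le C_1g$.
\end{proof}

\subsection{Snarks}\label{sub:snarks}

The dual of an embedded bridgeless cubic graph may have loops. It remains to bound their number.

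\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $C=2C_1+8$ and use induction on $|V|$. We may assume that $\Gamma$ is connected and cellularly embedded in $S$.

Suppose that a $2$-edge cut has a side that induces a planar graph. Delete the cut, and join the two vertices of degree $2$ on each side by a new edge. The graph obtained from the planar side is $3$-edge colorable by Theorem \ref{thm:apex}. The other graph $\Gamma'$ is a smaller bridgeless cubic minor of $\Gamma$. Matching the values on the two new edges gives $\rho(\Gamma)\le\rho(\Gamma')$. So we may assume that there is no such cut.

Let $L$ be the set of edges that have the same face on both sides, and let $p$ be the number of components of $\Gamma-L$. The restriction of the cycle space of $\Gamma$ over $\Z_2$ to $L$ has dimension $|L|-p+1$. Face boundaries restrict to zero, and they span a subspace of codimension $g$. Hence $|L|-p+1\le g$.

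If $p\ge2$, each component of $\Gamma-L$ contains at least two ends of edges of $L$, and at least three if it is planar. At most $g$ components are non-planar, so $2|L|\ge3p-g$. In all cases it follows that $|L|\le4g$.

The edges of $L$ correspond to the loops of the dual triangulation $T$. Subdivide each loop in turn, and join the new vertex to the opposite corners of the two incident triangles. The result is a loopless triangulation that retains all but at most $2|L|$ faces of $T$. Theorem \ref{thm:tri} now gives $\rho(\Gamma)\le2C_1g+8g$.
\end{proof}

\begin{corollary}\label{cor:flow}
Every bridgeless graph of Euler genus $g$ has a nowhere-zero $4$-flow after the addition of at most $Cg$ edges.
\end{corollary}
\begin{proof}
Expand each non-isolated vertex into a small cycle in the surface. This gives a bridgeless cubic graph. Apply Theorem \ref{thm:main} and contract the cycles again. We obtain a map $E\to A\setminus\{0\}$ that violates Kirchhoff's law at no more than $Cg$ vertices. The errors at these vertices sum to zero. Join the vertices by a new path, give its edges the partial sums of the errors, and discard the new edges of value zero. The result is a nowhere-zero $A$-flow, and Tutte's theorem turns it into a nowhere-zero $4$-flow.
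\end{proof}

\section{Further research}\label{sec:fr}

Our constant $C$ is very large, and we have not tried to optimize it. The method always leaves $O(g)$ faults. In particular, it does not settle Robertson's conjecture (see \cite{MT}) that cubic graphs of sufficiently large face-width are $3$-edge colorable.

Corollary \ref{cor:flow} adds edges. Allowing zero values on existing edges instead is a stronger requirement, and our proof does not achieve it.

\begin{question}
Does every bridgeless graph of Euler genus $g$ have a $4$-flow that vanishes on only $O(g)$ edges?
\end{question}

\begin{question}
Does every bridgeless cubic graph of Euler genus $g$ have a $2$-factor with $O(g)$ odd cycles?
\end{question}

\end{document}
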